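# CHERN–SIMONS INVARIANTS OF FLAT HAMILTONIAN BUNDLES TAKE ALL REAL VALUES

Claude

*Autonomous unpublished manuscript*

**Contents**

0\. Introduction
List of open problems
1\. Flat Connections and the Descent of the Cartan Class
2\. Transport of the Calabi Invariant along a Surface
3\. Digression: Rapid Sequences and Expansions in Digits
4\. Fragmentation, and a Relation Borrowed from Projective Space
5\. The Main Theorem, with Application to Regulators and to the Hamiltonian Group Made Discrete

## 0. Introduction

**0.1.** For a compact Lie group, the Chern–Simons invariant of a flat bundle over a three-manifold is unchanged by deformation. Consequently only countably many values occur [CS]. Whether all of them are rational is an old question. Reznikov proved that they are for cycles in a projective base [R2].

In [R1] he argued that the symplectomorphism group should resemble a compact Lie group in cohomology. From the invariant inner product on Hamiltonians he built a Cartan class in degree three and a regulator of Chern–Simons type. He detected these classes by restricting them to compact subgroups.

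We determine the range of this invariant on every closed symplectic manifold, with no assumption of symmetry. The invariant is still rigid under smooth deformations, but it takes every value. So rationality and countability both fail for the Hamiltonian group, already on $S^2$.

**0.2.** Let $(M^{2n},\omega)$ be closed and connected, $n\ge1$. Let $G=\mathrm{Ham}(M)$, and let $G^\delta$ be the same group made discrete. The Cartan cocycle is
$$c(f,g,h)=\int_M f\{g,h\}\,\omega^n .$$
Let $Y$ be a closed oriented three-manifold and $A=\sum A_i\,ds_i$ a flat Hamiltonian connection on $Y\times M\to Y$. Put
$$\lambda(A)=\int_Y c(A_1,A_2,A_3)\,ds_1ds_2ds_3 .$$

**Theorem (5.1).** *For every closed connected symplectic manifold $M$ and every real number $x$, there are $Y$ and a flat connection $A$ on $Y\times M$ with $\lambda(A)=x$.*

Modulo a countable group of periods $\Pi\subset\mathbb R$, the number $\lambda(A)$ depends only on the holonomy.

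**Theorem (5.2).** *For $M=S^2$ and $M=\mathbb CP^2$, the regulator*
$$\pi_3\big((B\,\mathrm{Symp}^\delta(M))^+\big)\to\mathbb R/\mathbb Z$$
*is onto. For every $M$, a single three-manifold carries a continuum of flat Hamiltonian bundles, no two of which are related by gauge transformations and smooth deformations.*

For $\mathbb CP^2$ this is the regulator of [R1, Theorem 2.2].

**Theorem (5.3).** *For every $M$, the space $H_3(G^\delta;\mathbb Q)$ has the dimension of the continuum. If $\dim M\ge6$, the same holds for $H_{3k}(G^\delta;\mathbb Q)$ for all $k\ge1$.*

The first problem in [R1] asks whether $H^3_{\rm top}$ of the symplectomorphism group is nonzero for every simply connected $M$. It need not be: for the monotone four-point blow-up of $\mathbb CP^2$ the identity component is contractible [Ev]. Theorem 5.1 shows that the Cartan class is nevertheless always detected by flat connections.

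Here is the plan. Chapter 1 reduces $\lambda$ to a pairing with $[\omega]$. In Chapter 2 we try to build a cycle by carrying a small Hamiltonian of integral $b$ over a surface of area $a$. The main obstruction is a class $W(a,b)$ in the second homology attached to a ball. It is additive in each variable. In Chapter 3 an infinite repetition argument, applied to the digits of $x$, gives $W(a,xb)=W(xa,b)$ for every real $x$. In Chapter 4 one known cycle on $\mathbb CP^n$ forces the obstruction to vanish. The dependence on digits is not smooth, which is why rigidity is not contradicted.

**0.3. Earlier work.** Nosaka [No] has used cocycles of this type to find $\mathbb Q/\mathbb Z$-torsion in the third homology of discrete diffeomorphism groups. Kotschick and Morita [KM] obtained uncountable homology for surfaces from flux. The products in 5.3 follow their idea of discontinuous classes. A linear precedent for our phenomenon is the $K$-theory of Schatten ideals [CK], [CT], which we do not use.

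The fragmentation homotopy in 4.1 is Thurston's (see [Na]), and we combine it with Moser's method. Infinite repetition goes back to Mather [Ma]. The telescoping product in 3.1 is a familiar commutator trick (compare [BIP]). Lemma 1.4 is close to Lie algebra computations of Janssens and Vizman [JV]. Our analytic inputs are the theorems of Banyaga and Edtmair stated in 1.1.

Only degree three is settled here. The question for compact Lie groups is untouched.

## List of open problems

1. Do the higher Cartan classes $\lambda_k$ of [R1], $3\le k\le n+1$, take all real values on flat connections?
2. Can an irrational value occur on a cycle in a projective base?
3. What is the group $H_2(X(\mathbb R^{2n}))$ defined in 1.1?

## 1. Flat Connections and the Descent of the Cartan Class

**1.1.** Our conventions are $\iota_{\xi_f}\omega=-df$ and $\{f,g\}=\xi_fg$. The time-one map of $\xi_f$ is $\exp f$, and $\int f$ means $\int f\omega^n$. Homology is integral unless stated otherwise.

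For a Lie algebra $\mathfrak h$ of functions, let $X(\mathfrak h)$ be the simplicial set whose $k$-simplices are the smooth $\mathfrak h$-valued one-forms $A$ on $\Delta^k$ with
$$F=dA+\tfrac12\{A,A\}=0 .$$
For a symplectic manifold $U$ write $X(U)=X(C_c^\infty(U))$. Each simplex is required to have compact support in $U$.

A *flat family* over a compact polyhedron is a collection of such forms on its cells, agreeing on faces. After triangulation it gives a map to $X$, well defined up to homotopy. By Stokes' theorem, integration over simplices is a chain map from Lie algebra cochains to cochains on $X$. In particular $c$ defines a homomorphism
$$\lambda:H_3(X(M))\to\mathbb R .$$

Regard $A$ as a one-form on $\Delta^k\times U$. Then
$$\iota_{\partial_i+\xi_{A_i}}(\omega-dA)=-\sum_jF_{ij}\,ds_j. \tag{1.1}$$
Hence $A$ is flat if and only if $\omega-dA$ has rank $2n$.

The set $X(U)$ has one vertex. Its edges are time-dependent Hamiltonians $H_s$, with flows $h_s$. If $U$ is connected and noncompact, then $\pi_1X(U)$ is the universal cover $\widetilde G(U)$ of $\mathrm{Ham}_c(U)$.

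**Theorem B** (Banyaga [Ba]). *Let $U\subset\mathbb R^{2n}$ be open and connected. Then $\mathrm{Cal}(H)=\int_0^1\!\int H_s\,ds$ induces an isomorphism $H_1(X(U))=\widetilde G(U)^{\rm ab}\to\mathbb R$. Moreover $\mathrm{Cal}$ descends to $\mathrm{Ham}_c(U)$, where its kernel is simple.*

The maps $\exp f$ generate a normal subgroup. It meets this kernel nontrivially and maps onto $\mathbb R$. So they generate $\mathrm{Ham}_c(U)$.

We also need the following special case of smooth perfectness. It is used only in Lemma 3.1.

**Theorem E** (Edtmair [Ed]). *Let $U$ be as above, $f\in C_c^\infty(U)$ and $\int f=0$. There are $t_0>0$ and finitely many smooth families $u_i(t),v_i(t)\in\mathrm{Ham}_c(U)$, $|t|\le t_0$, supported in one compact set, such that*
$$\exp(tf)=\prod_i[u_i(t),v_i(t)] .$$

**1.2. Prisms and tori.** Let $A$ be flat on $\Delta^k$, and let $H_s$ generate $h_s$. Then
$$H_s\,ds+A\circ h_s^{-1}$$
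is flat on $[0,1]\times\Delta^k$. We call it the *prism* of $h$ over $A$. It shows that $\mathrm{Ham}_c(U)$ acts trivially on $H_*(X(U))$.

If $h_1$ is the identity on an open set $O$, the prisms define a map $S^1\times X(O)\to X(U)$. We get classes
$$\langle h,y\rangle\in H_2(X(U)),\qquad y\in H_1(X(O)).$$
They depend only on the class of $h$ in $\widetilde G(U)$ and are additive in both arguments.

If $\{g,f\}=0$, we write $\langle g,f\rangle$ for the class of the torus $g\,ds+f\,dt$. On a Poisson-commutative space of functions this pairing is biadditive and skew. Suppose that $g$ lies in a subalgebra $\mathfrak h$ commuting with $f$. The map $X(\mathfrak h)\times X(\mathbb Rf)\to X(U)$ shows that $\langle g,f\rangle$ depends only on the class of $g$ in $H_1(X(\mathfrak h))$.

**1.3. Small supports.** Fix a metric on $M$. Choose $\epsilon$ so small that balls of radius $3\epsilon$ are convex and lie in Darboux charts. Let $\mathcal D$ be the poset of finite disjoint unions of convex open sets of diameter less than $\epsilon$. It is closed under intersections. Put
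$$X^\epsilon=\bigcup_{D\in\mathcal D}X(D)\subset X(M).$$
Using reduced chains, form the double complex
$$K_{p,q}=\bigoplus_{D_0\subset\dots\subset D_p}\widetilde C_q(X(D_0)).$$
For a given simplex, the sets $D$ containing its support form a poset closed under intersections. That poset has contractible nerve. So $K$ computes $\widetilde H_*(X^\epsilon)$.

In the associated spectral sequence the row $q=0$ vanishes. By Theorem B, $H_1(X(D))=H_0(D;\mathbb R)$. The components of $D$ are contractible, so the same double complex built from singular chains gives $E^2_{p,1}=H_p(M;\mathbb R)$. We obtain an exact sequence
$$H_3(X^\epsilon)\xrightarrow{\ e\ }H_2(M;\mathbb R)\xrightarrow{\ d_2\ }\operatorname*{colim}_{D\in\mathcal D}H_2(X(D)). \tag{1.3}$$

**1.4. Lemma.** *For $z\in H_3(X^\epsilon)$ one has $\lambda(z)=\pm\frac2{n+2}\,\langle[\omega],e(z)\rangle$, with a universal sign.*

*Proof.* Choose a primitive $\alpha_D$ of $\omega$ on each $D$, and define $E$ by $\iota_E\omega=\alpha_D$. For $f,g\in C_c^\infty(D)$ we have
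$$E\{f,g\}=\{Ef,g\}+\{f,Eg\}-\{f,g\},\qquad \int Ef=-n\int f .$$
Put
$$\beta_D(f,g)=\int(fEg-gEf)=2\int fEg+n\int fg .$$
Integrating $E(h\{f,g\})$ gives $\sum_{\rm cyc}\int\{f,g\}Eh=(1-n)\,c(f,g,h)$. Therefore
$$\delta\beta_D=-2(1-n)c-3nc=-(n+2)c .$$

For $D\subset D'$ write $\alpha_{D'}-\alpha_D=du_{DD'}$ on $D$, and put $l_{DD'}(f)=\int u_{DD'}f$. The two fields $E$ differ by $-\xi_{u_{DD'}}$. Hence
$$(\beta_{D'}-\beta_D)(f,g)=2\int u_{DD'}\{f,g\}=-2\,\delta l_{DD'}(f,g).$$

For $D\subset D'\subset D''$, the function $u_{DD'}+u_{D'D''}-u_{DD''}$ is locally constant on $D$. These constants form the Čech cocycle of $\omega$. The corresponding combination of the $l$'s multiplies the Calabi invariant on each component by its constant.

Thus on $K$ the cocycle $(n+2)\lambda$ is cohomologous to $\pm2$ times a cochain supported on $K_{2,1}$. That cochain evaluates $[\omega]$ on $e(z)$. ∎

## 2. Transport of the Calabi Invariant along a Surface

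**2.1.** Let $U\subset\mathbb R^{2n}$ be open and contractible, and let $v\in U$. Let $\Gamma_v\subset\widetilde G(U)$ consist of the classes $h$ such that $\mathrm{Cal}(h)=0$ and $h_1$ is the identity near $v$. There are two homomorphisms on $\Gamma_v$:

- the Maslov index $\mu(h)\in\mathbb Z$ of the loop $Dh_s(v)$;
- the action $a(h)=\int_0^1H_s(h_sv)\,ds-\oint_{h_sv}\alpha$, where $d\alpha=\omega$.

The action is invariant under homotopies by (1.1).

For $b\in\mathbb R$, take a function of integral $b$ supported very near $v$, and let $y$ be its class. Write $\langle h,b\rangle=\langle h,y\rangle$. By Theorem B this does not depend on the function.

Choose $\phi,\varrho\in C_c^\infty(U)$ with integral zero. Near $v$, let $\phi=1$, and let $\varrho=\pm\pi|z_1-v_1|^2$ with the sign that gives $\mu=1$. Define
$$W_U(a,b)=\langle\exp a\phi,\,b\rangle,\qquad \rho_U(b)=\langle\exp\varrho,\,b\rangle .$$
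These classes in $H_2(X(U))$ are additive in each variable.

**Lemma (2.1).** *For $h\in\Gamma_v$,*
$$\langle h,b\rangle=W_U(a(h),b)+\mu(h)\rho_U(b).$$

*Proof.* By additivity we may assume $a(h)=\mu(h)=0$. We must show $\langle h,b\rangle=0$.

The loop of germs of $h_s$ at $v$ can be contracted. First contract its trajectory in $U$. Then rescale to its linear part, and finally contract that in $Sp(2n)$. Cutting off the Hamiltonians of this contraction, we deform $h$, with fixed endpoints, to an isotopy that is the identity near $v$.

Now $H_s$ equals a constant $k(s)$ near $v$, and $\int_0^1k=a(h)=0$. Compose with the contractible loop $s\mapsto\exp\big(-\phi\int_0^sk\big)$. The Hamiltonian then vanishes near a small closed ball $\overline O$ about $v$.

By Theorem B, $h$ is a product of commutators in $\widetilde G(U\setminus\overline O)$. The map $\langle\cdot,b\rangle$ is a homomorphism on this group, so it kills $h$. ∎

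It follows that $W_U$ and $\rho_U$ do not depend on $\phi$ and $\varrho$. By conjugation they do not depend on $v$. They are natural under symplectic embeddings.

For $t>0$, the Lie algebra isomorphism $f\mapsto t\,f(\cdot/\sqrt t)$ acts by
$$W_U(a,b)\mapsto W_{\sqrt t\,U}(ta,\,t^{n+1}b),\qquad \rho_U(b)\mapsto\rho_{\sqrt t\,U}(t^{n+1}b). \tag{2.1}$$

**2.2.** Let $\Sigma\to M$ be a map of a closed oriented surface. Triangulate $\Sigma$ finely. For each simplex $\sigma$ choose a small ball $D_\sigma\in\mathcal D$ containing its image, with $D_\sigma\subset D_{\sigma'}$ whenever $\sigma\subset\sigma'$.

**Lemma (2.2).** *There are real numbers $a_\tau$ and integers $\mu_\tau$, indexed by the triangles $\tau$, with*
$$\sum a_\tau=-\omega(\Sigma),\qquad \sum\mu_\tau=\pm c_1(\Sigma),$$
*such that $\pm d_2([\Sigma]\otimes b)$ is the sum of the classes*
$$W_{D_\tau}(a_\tau,b)+\mu_\tau\rho_{D_\tau}(b)\in H_2(X(D_\tau)).$$
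*If each of these vanishes, then $[\Sigma]\otimes b=e(z)$ for a cycle $z$ supported in $\bigcup D_\tau$.*

*Proof.* Choose a Darboux germ $\kappa_v$ at each vertex $v$. For each edge $\eta=vv'$ choose a Hamiltonian isotopy $h_\eta$ of $D_\eta$ carrying $\kappa_v$ to $\kappa_{v'}$. After adding a Hamiltonian supported away from the trajectory, we may assume $\mathrm{Cal}(h_\eta)=0$. After a homotopy of $\Sigma$, we may assume that the trajectory of $v$ is the edge.

Let $f_v$ be the copy under $\kappa_v$ of one function of integral $b$. Take its support so small that $h_\eta$ carries $f_v$ to $f_{v'}$. The chain
$$\sum_{v\subset\eta\subset\tau}\pm(D_v\subset D_\eta\subset D_\tau)\otimes f_v\ \in K_{2,1}$$
represents $[\Sigma]\otimes b$.

Its horizontal boundary is the sum of the terms $\pm(D_\eta\subset D_\tau)\otimes(f_{v'}-f_v)$, where the difference is taken in chains. Each term is filled by the prism of $h_\eta$ over $f_v$.

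In the horizontal boundary of these fillings, the terms over $D_\eta$ cancel, since each edge lies in two triangles. Over $D_\tau$ three prisms remain. They form the torus $\langle h_\tau,b\rangle$, where $h_\tau\in\Gamma_v$ is the composite isotopy around $\partial\tau$. Apply Lemma 2.1 with $a_\tau=a(h_\tau)$ and $\mu_\tau=\mu(h_\tau)$.

In $\sum a_\tau$ the Hamiltonian terms cancel in pairs, and the remaining terms give $-\omega(\Sigma)$ by Stokes' theorem. The derivatives of the $h_\eta$ trivialize $TM$ over the one-skeleton. The $\mu_\tau$ are the winding numbers of this trivialization, so their sum is $\pm c_1(\Sigma)$.

If each torus bounds in $X(D_\tau)$, adding the bounding chains gives a total cycle of $K$. This is the required $z$. ∎

## 3. Digression: Rapid Sequences and Expansions in Digits

**3.1.** Call a sequence $(m_j)_{j\ge0}$ *rapid* if $m_j=O(j^{-N})$ for all $N$. For a connected open $C\subset\mathbb R^{2n}$, let $\mathfrak s(C)$ be the Lie algebra of sequences $(F_j)$ with the following properties: the $F_j$ are supported in a common compact subset of $C$, and $\|F_j\|_{C^r}$ is rapid for every $r$. For simplices of $X(\mathfrak s(C))$ the norms include derivatives along the simplex.

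**Lemma (3.1).** *If $f\in C_c^\infty(C)$, $\int f=0$ and $(m_j)$ is rapid, then the edge $(m_jf)$ is zero in $H_1(X(\mathfrak s(C)))$.*

*Proof.* By Theorem B we may discard finitely many terms, so assume $|m_j|\le\min(t_0,1)$. We ignore the indices with $m_j=0$.

Let $\mathcal P$ be the group, under pointwise composition, of sequences of isotopies generated by edges of $X(\mathfrak s(C))$. By the prism construction, the class map $\gamma\mapsto[\gamma]\in H_1$ is a homomorphism. It is also invariant under conjugation by the endpoint of any element of $\mathcal P$.

Let $\mathcal P_m\subset\mathcal P$ consist of the sequences whose Hamiltonians are $O(|m_j|)$ in every $C^r$. This subgroup is normalized by each fixed $R\in\mathrm{Ham}_c(C)$. We claim that
$$[R\gamma R^{-1}]=[\gamma]\qquad\text{for }\gamma\in\mathcal P_m. \tag{3.1}$$

It suffices to treat $R=\exp Y$. Put $L_j=\lceil|m_j|^{-1/2}\rceil$ and $r_j=\exp(Y/L_j)$. Then $r=(r_j)$ is the endpoint of an element of $\mathcal P$. Set
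$$\gamma_{j,k}=r_j^k\gamma_jr_j^{-k},\qquad \Gamma_j=\gamma_{j,L_j-1}\cdots\gamma_{j,1}\gamma_{j,0}.$$

For $0\le k\le L_j$, the maps $r_j^k$ lie in the compact family $\exp(tY)$, $0\le t\le1$. So the Hamiltonians of the $\gamma_{j,k}$ are $O(|m_j|)$ uniformly in $k$. Since $L_j|m_j|$ is bounded, Gronwall's inequality bounds the partial products of $\Gamma_j$ in every $C^r$. The Hamiltonian of $\Gamma_j$ is therefore $O(|m_j|^{1/2})$, and $\Gamma\in\mathcal P$. The identity
$$(r\Gamma r^{-1})\,\gamma=(R\gamma R^{-1})\,\Gamma$$
now proves (3.1).

Apply Theorem E with $t=sm_j$, $0\le s\le1$. Write $u_i(sm_j)=u_i(0)\hat u_{i,j}(s)$ and $v_i(sm_j)=v_i(0)\hat v_{i,j}(s)$. Then $\hat u_i,\hat v_i\in\mathcal P_m$.

We have $\prod[u_i(0),v_i(0)]=1$. So the sequence of isotopies $\exp(sm_jf)$ is a product of conjugates of the $\hat u_i^{\pm1}$ and $\hat v_i^{\pm1}$ by fixed elements. Each of these occurs once with each sign. By (3.1) the class of the product is zero. ∎

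**3.2. A string of balls.** Let $U$ be a ball. In this chapter we may rescale by (2.1), so assume $U\supset[-3,3]^{2n}$.

Put $\ell_j=4^{-k}$ for $2^k\le j+1<2^{k+1}$. Then $\sum\ell_j=2$ and $\ell_j\ge(j+1)^{-2}$. Lay consecutive intervals $I_j$ of length $\ell_j$ along the first axis, starting at $0$. Define:

- $U_j$, the ball of radius $\ell_j/10$ about the midpoint of $I_j$;
- $O_j$, the concentric closed ball of radius $\ell_j/40$;
- $V_j=\mathrm{int}(I_j\cup I_{j+1})\times(-\ell_j,\ell_j)^{2n-1}$;
- $V_j'\Subset V_j$, a smaller open box containing $\overline U_j\cup\overline U_{j+1}$.

Boxes $V_j$ of the same parity are disjoint. Since $\ell_{j+1}/\ell_j$ is $1$ or $1/4$, the configuration inside $V_j$ has only two shapes, up to translation and dilation.

Choose functions as follows:

- $\psi_j$ is supported in $O_j$ and has integral $1$;
- $\phi_j\in C_c^\infty(U_j)$ has integral $0$ and equals $1$ near $O_j$;
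- $\Phi_j\in C_c^\infty(V_j)$ has integral $0$ and equals $1$ on $V_j'$.

We obtain them all from fixed models by translation, dilation and a constant factor. Their derivatives grow polynomially in $j$. So their sums with rapid coefficients are smooth, including at the accumulation point.

We shall use one vanishing principle.

**(V)** *Let the $C_j$ be disjoint copies, at scale $\ell_j$, of finitely many connected models. Let $g_j\in C_c^\infty(C_j)$ be the corresponding copies of model functions of integral zero, multiplied by rapid coefficients. If $f\in C_c^\infty(U)$ is constant on each $C_j$, then $\langle\sum g_j,f\rangle=0$.*

Indeed, by additivity we may assume there is a single model $C$. Place the $j$-th term of a sequence in $C_j$ by the isomorphism used in (2.1), and take the sum. This defines a homomorphism $\mathfrak s(C)\to C_c^\infty(U)$ whose image commutes with $f$. Now (V) follows from Lemma 3.1 and 1.2.

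For rapid sequences $\mathbf a,\mathbf m$ put
$$T(\mathbf a,\mathbf m)=\Big\langle\sum a_j\phi_j,\ \sum m_j\psi_j\Big\rangle\in H_2(X(U)).$$
This pairing is biadditive. If $\mathbf e=(1,0,0,\dots)$, then $T(a\mathbf e,b\mathbf e)=W_U(a,b)$. Let $S$ be the right shift, so that $(S\mathbf a)_0=0$ and $(S\mathbf a)_{j+1}=a_j$.

**Lemma (3.2).**

(i) *If $a_jm_j=0$ for all $j$, then $T(\mathbf a,\mathbf m)=0$.*

(ii) *If $\mathbf d$ is a bounded sequence of integers, then $T(\mathbf{da},\mathbf m)=T(\mathbf a,\mathbf{dm})$.*

(iii) *$T(S\mathbf a,S\mathbf m)=T(\mathbf a,\mathbf m)$.*

*Proof.* For (i), apply (V) with $C_j=U_j$ for those $j$ with $a_j\ne0$.

By (i), $T$ is the sum of its restrictions to the parts of any finite partition of the indices. Partitioning by the value of $d_j$ gives (ii).

For (iii) we may therefore assume that $\mathbf a$ and $\mathbf m$ are supported on indices of one parity. Summing over these indices, we have
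$$
\begin{aligned}
\Big\langle\sum a_j\phi_j,\sum m_j\psi_j\Big\rangle
&=\Big\langle\sum a_j\Phi_j,\sum m_j\psi_j\Big\rangle\\
&=\Big\langle\sum a_j\Phi_j,\sum m_j\psi_{j+1}\Big\rangle\\
&=\Big\langle\sum a_j\phi_{j+1},\sum m_j\psi_{j+1}\Big\rangle .
\end{aligned}
$$
All the functions here commute. The three equalities are (V), applied respectively to

- $\Phi_j-\phi_j$ on $V_j\setminus O_j$;
- $\psi_j-\psi_{j+1}$ on $V_j'$, with the two arguments interchanged;
- $\Phi_j-\phi_{j+1}$ on $V_j\setminus O_{j+1}$. ∎

**3.3. Proposition.** *For every ball $U$ and all real $a,b,x$,*
$$W_U(a,xb)=W_U(xa,b).$$

*Proof.* Let $\mathbf q=(2^{-j})$, so that $S\mathbf q=2\mathbf q-2\mathbf e$. By Lemma 3.2, for every rapid $\mathbf m$,
$$T(a\mathbf q,\mathbf m)=T(aS\mathbf q,S\mathbf m)=T(2a\mathbf q,S\mathbf m)=T(a\mathbf q,2S\mathbf m).$$

Given a rapid sequence $\mathbf p$, put $\sigma=\sum2^{-j}p_j$ and $m_j=-\sum_{i>j}2^{j-i}p_i$. Then $\mathbf m$ is rapid, and $\mathbf p-\sigma\mathbf e=\mathbf m-2S\mathbf m$. Hence $T(a\mathbf q,\mathbf p)=T(a\mathbf q,\sigma\mathbf e)$. The same argument applies in the other variable. Using Lemma 3.2(i) we get
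$$T(a\mathbf q,\mathbf p)=W_U\Big(a,\sum2^{-j}p_j\Big),\qquad T(\mathbf p,b\mathbf q)=W_U\Big(\sum2^{-j}p_j,\,b\Big).$$

Now expand $x=\sum_{j\ge0}d_j4^{-j}$ with bounded integer digits. By Lemma 3.2(ii),
$$W_U(a,xb)=T(a\mathbf q,\,b\,\mathbf{dq})=T(a\,\mathbf{dq},\,b\mathbf q)=W_U(xa,b).\qquad∎$$

## 4. Fragmentation, and a Relation Borrowed from Projective Space

**4.1. Lemma.** *The map $H_k(X^\epsilon)\to H_k(X(M))$ is onto.*

*Proof.* Represent a class by a cycle in a finite ordered $k$-dimensional complex $Z$ carrying a flat family $A$. Fix a small $\delta>0$ and a partition of unity $\chi_1,\dots,\chi_N$ on $M$ whose supports have diameter less than $\delta$. Then subdivide $Z$ barycentrically many times. In the standard coordinates $0\le t_1\le\dots\le t_k\le1$ of each simplex, $A$ becomes as $C^1$-small as we please.

For $x\in M$, let $\tau_x:[0,1]\to[0,1]$ be the piecewise linear map with nodes
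$$\tau_x(i/N)=\chi_1(x)+\dots+\chi_i(x).$$
Put $\tau_x^u=(1-u)\,\mathrm{id}+u\tau_x$ for $0\le u\le1$. Applying $\tau_x^u$ to each coordinate is compatible with faces. So we get a map
$$\Theta:Z\times[0,1]\times M\to Z\times M,\qquad (t,u,x)\mapsto(\tau^u_x(t),x).$$
It is smooth over each cell cut out by the hyperplanes $t_j=i/N$.

Let $\theta=\Theta^*A$ and $\Omega_r=\omega-r\,d\theta$. The form $\Omega_1=\Theta^*(\omega-dA)$ has rank at most $2n$. The restriction of $\theta$ to each copy of $M$ is $C^1$-small. Hence $\Omega_r$ is nondegenerate there for $0\le r\le1$.

There is then a unique vector field $Y_r$ tangent to $M$ such that $\theta-\iota_{Y_r}\Omega_r$ vanishes on vectors tangent to $M$. Let $\nu_r$ be its flow. We may assume that $\nu_r$ moves points by less than $\delta$. Cartan's formula gives
$$\nu_1^*\Omega_1=\omega-dA',\qquad A'=\int_0^1\nu_r^*\big(\theta-\iota_{Y_r}\Omega_r\big)\,dr .$$
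The form $A'$ vanishes on vectors tangent to $M$, and $\omega-dA'$ has rank $2n$. By (1.1), $A'$ is a flat family over $Z\times[0,1]$. At $u=0$ we have $Y_r=0$, so $A'=A$ there.

Now let $u=1$ and consider a cell $(i_j-1)/N\le t_j\le i_j/N$. For $x$ outside $Q=\bigcup_j\operatorname{supp}\chi_{i_j}$, the point $\Theta(t,1,x)$ does not depend on $t$. There $\theta$ is pulled back from $M$, and $Y_r$ does not depend on $t$.

At distance more than $\delta$ from $Q$, the form $A'$ is therefore pulled back from $M$. Since it vanishes on vectors tangent to $M$, it is zero there.

So over each cell, $A'$ is supported in at most $k$ balls of radius $3\delta$. Merge intersecting balls into larger ones until they are disjoint. If $\delta$ was small enough in terms of $k$ and $\epsilon$, the result belongs to $\mathcal D$. ∎

**4.2. Products.** Let $\mathcal Q\subset H_2(X(\mathbb R^{2n}))$ be generated by the classes $\langle f,f'\rangle$ with $f,f'$ supported in disjoint small balls. By Theorem B and conjugation, such a class depends only on $\int f$ and $\int f'$. The dependence is biadditive and skew. Since $\mathbb R$ is divisible, $\mathcal Q$ is a quotient of $\Lambda^2_{\mathbb Z}\mathbb R$.

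Integration is a homomorphism of Lie algebras $C_c^\infty(\mathbb R^{2n})\to\mathbb R$. It induces
$$H_2(X(\mathbb R^{2n}))\to H_2(X(\mathbb R))=\Lambda^2_{\mathbb Z}\mathbb R ,$$
where $X(\mathbb R)\simeq B\mathbb R^\delta$ is formed from the abelian Lie algebra. This map sends $\langle f,f'\rangle$ to $\int f\wedge\int f'$, so it is injective on $\mathcal Q$. It kills $W$ and $\rho$, because $\phi$ and $\varrho$ have integral zero. Consequently:

*A sum of values of $W$ and $\rho$ that lies in $\mathcal Q$ is zero.*

**4.3. Proposition.** *For every contractible open $U\subset\mathbb R^{2n}$, both $W_U$ and $\rho_U$ vanish identically.*

*Proof.* Take $M=\mathbb CP^n$. The standard action of $SU(2)$ embeds $\mathfrak{su}(2)$ in $C^\infty(M)$. The Maurer–Cartan form becomes a flat family over $SU(2)=S^3$. The invariant form $\int fg$ is positive definite, so $\lambda\ne0$ on this family. This is the observation behind [R1, Theorem 1.3].

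By Lemma 4.1 this class comes from some $z\in H_3(X^\epsilon)$. By Lemma 1.4, $e(z)=[\mathbb CP^1]\otimes b_0$ with $b_0\ne0$. By (1.3),
$$d_2([\mathbb CP^1]\otimes b_0)=0 .$$

We transfer this relation to $\mathbb R^{2n}$. For $D\in\mathcal D$, the space $X(D)$ is the product of the $X(C)$ over the components $C$ of $D$. Thus $H_2(X(D))$ is the sum of the groups $H_2(X(C))$ and of products of one-dimensional classes.

Map the products to zero. Map $H_2(X(C))$ to $H_2(X(\mathbb R^{2n}))/\mathcal Q$ by a Darboux chart on a ball $B(x,3\epsilon)$ with $x\in C$.

Small metric balls in $\mathbb CP^n$ are standard symplectic balls. Two symplectic embeddings of a standard ball in $\mathbb R^{2n}$ differ, on any compact subset, by an element of $\mathrm{Ham}_c(\mathbb R^{2n})$. So our maps do not depend on the charts. They are also compatible with inclusions $D\subset D'$, since a product of classes from components that merge goes into $\mathcal Q$. We obtain a homomorphism
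$$\operatorname{colim}H_2(X(D))\to H_2(X(\mathbb R^{2n}))/\mathcal Q .$$

Lemma 2.2 and 4.2 now give, in $H_2(X(\mathbb R^{2n}))$,
$$W(a_0,b_0)+\mu_0\rho(b_0)=0,\qquad a_0\ne0,\quad \mu_0=\pm(n+1).$$
Applying (2.1) with $t=2$, we also get
$$2^{n+2}W(a_0,b_0)+2^{n+1}\mu_0\rho(b_0)=0 .$$
It follows that $W(a_0,b_1)=0$ and $\rho(b_2)=0$, where $b_1=2^{n+1}b_0$ and $b_2=2^{n+1}\mu_0b_0$ are nonzero.

These two relations involve finitely many simplices, so they hold in some large ball. Let $U$ be any ball. By (2.1), for all sufficiently small $t>0$,
$$W_U(ta_0,\,t^{n+1}b_1)=0,\qquad \rho_U(t^{n+1}b_2)=0 .$$

By Proposition 3.3, $W_U(a,b)=W_U(ab,1)$. So the additive maps $W_U(\cdot,1)$ and $\rho_U$ each vanish on an interval. Hence they vanish everywhere. The case of a general $U$ follows by naturality. ∎

## 5. The Main Theorem, with Application to Regulators and to the Hamiltonian Group Made Discrete

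**Theorem (5.1).** *Let $M$ be closed and connected. Let $V$ be any neighbourhood of the image of a closed oriented surface $\Sigma\to M$ with $\omega(\Sigma)\ne0$. Then*
$$\lambda:H_3(X(V))\to\mathbb R$$
*is onto. In particular, every real number is $\lambda(A)$ for a flat connection $A$ over a closed oriented three-manifold.*

*Proof.* In 2.2 choose all the balls $D_\sigma$ inside $V$. By Proposition 4.3 every class listed in Lemma 2.2 vanishes. So for every $b\in\mathbb R$ there is a cycle $z$, supported in $V$, with $e(z)=[\Sigma]\otimes b$. By Lemma 1.4,
$$\lambda(z)=\pm\frac2{n+2}\,\omega(\Sigma)\,b .$$

A surface with $\omega(\Sigma)\neq0$ exists because $[\omega]\ne0$.

Every three-dimensional homology class is represented by a closed oriented triangulated manifold $Y$. This gives a flat family over $Y$. To make it smooth, pull it back by a smooth self-map of $Y$ that preserves each simplex and retracts a neighbourhood of each face onto that face. Finally, subtracting mean values changes neither flatness nor $c$. ∎

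**5.2. The regulator.** Give $G$ its Lie group topology, and identify its Lie algebra with the functions of mean zero. A $G$-connection with curvature $F$ has the Chern–Weil form
$$p(F)=\int_MF\wedge F\,\omega^n$$
of [R1, 1.5]. Let $\Pi\subset\mathbb R$ be the group of its periods on closed oriented four-manifolds. Since $G$ is second countable and locally contractible, $\Pi$ is countable.

Suppose a flat bundle over $Y$ extends, as a bundle with connection, over a compact oriented manifold $N$ with $\partial N=Y$. Put
$$CS=-\int_Np(F)\pmod\Pi .$$
Oriented bordism and homology agree in degree three. So this defines a homomorphism
$$CS:\ \ker\big(H_3(G^\delta)\to H_3(BG)\big)\to\mathbb R/\Pi .$$
For a flat connection $A$ on a trivial bundle, Stokes' theorem gives $CS=\lambda(A)$ modulo $\Pi$.

Along a smooth path $A_s$ of flat connections, the curvature over $Y\times[0,1]$ is $ds\wedge\dot A_s$. Its square is zero, so $\lambda(A_s)$ is constant. This is the rigidity mentioned in 0.1.

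**Theorem (5.2).** *The map $CS$ is onto. There is a three-manifold $Y$ carrying a continuum of flat connections with distinct values of $CS$. For $M=S^2$ and $M=\mathbb CP^2$, the regulator $\pi_3((BG^\delta)^+)\to\mathbb R/\mathbb Z$ is onto.*

*Proof.* The first statement follows from Theorem 5.1.

There are only countably many closed three-manifolds, and the continuum is not a countable union of smaller sets. This gives the second statement. Connections with distinct values of $CS$ cannot be related by gauge transformations and smooth deformations.

For $S^2$ and $\mathbb CP^2$ one has $\mathrm{Symp}(M)=G\simeq PU(n+1)$, by the theorems of Smale and Moser and of Gromov [Gr]. So $H_3(BG)=0$ and $\Pi$ is infinite cyclic.

The group $G$ is perfect [Ba]. Hence $(BG^\delta)^+$ is simply connected, and its $\pi_3$ maps onto $H_3(G^\delta)$. Therefore $CS$ is onto on $\pi_3$.

The regulator is the same integral, normalized modulo the periods on $\pi_3(G)$. These have finite index in $\Pi$. So the image of the regulator has finite index in the circle. Since the circle is divisible, the image is the whole circle. ∎

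**5.3.** Let $\mathcal V=\mathbb R/\mathbb Q\Pi$. This is a rational vector space of the dimension of the continuum.

**Theorem (5.3).** *Let $k=1$, or let $\dim M\ge6$ and $k\geq1$. Then there is a surjection*
$$H_{3k}(G^\delta;\mathbb Q)\to\Lambda^k_{\mathbb Q}\mathcal V .$$

*Proof.* Extend $CS\otimes\mathbb Q$ linearly to all of $H_3(G^\delta;\mathbb Q)$. We get a class $\kappa\in H^3(G^\delta;\mathcal V)$. Its pullback under the holonomy map $X(M)\to BG^\delta$ is $\lambda$ modulo $\mathbb Q\Pi$.

By general position there are $k$ surfaces of nonzero area with disjoint neighbourhoods $V_1,\dots,V_k$. On $\prod X(V_i)\subset X(M)$, the cocycle $\lambda$ is the sum of the cocycles of the factors. Hence, for $z_i\in H_3(X(V_i))$, the cup power $\kappa^k\in H^{3k}(G^\delta;\Lambda^k_{\mathbb Q}\mathcal V)$ satisfies
$$\kappa^k(z_1\times\dots\times z_k)=\pm k!\ \lambda(z_1)\wedge\dots\wedge\lambda(z_k).$$
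By Theorem 5.1 the numbers $\lambda(z_i)$ are arbitrary. ∎

Since $G$ has the cardinality of the continuum, these homology groups have exactly that dimension.
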